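# Near-linear-space near neighbor search with query exponent 4/(3c²)

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a data structure for $c$-approximate near neighbor search on worst-case Euclidean point sets with space $n^{1+o(1)}$ and query exponent $\frac{4}{3c^2}+O(c^{-7/3})$. For large $c$, McCauley's exponent is asymptotic to $\frac{8}{5c^2}$, and combining his method with the best known function inversion gives $\frac{3}{2c^2}$. Our bound inverts a locality-sensitive map at Hellman's quadratic rate, which is not known to be achievable for arbitrary functions.

## 1. Introduction

In the $c$-approximate near neighbor problem (ANN), we preprocess a set $P\subset\mathbb R^d$ of $n$ points. Given a query $q$ within distance $1$ of $P$, we must, with probability at least $0.9$, *answer* it: return a point of $P$ within distance $c$ of $q$. As usual, $c>1$ is constant, $d=n^{o(1)}$, and we work on a randomized real RAM. *Near-linear* means $n^{1+o(1)}$.

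### Previous results

Put $\theta=1-c^{-2}$. Andoni, Laarhoven, Razenshteyn and Waingarten [ALRW17] achieve space $n^{1+\rho_u+o(1)}$ and query time $n^{\rho_q+o(1)}$ whenever

$$\sqrt{\rho_q}+\theta\sqrt{\rho_u}\ \ge\ \sqrt{1-\theta^2}.\tag{1}$$

This is optimal among structures that store explicit lists of points. McCauley [M24] beat it in near-linear space by replacing the lists with function inversion [H80, FN00].

Dinur, Golovnev, Yan and Zhu [DGYZ26, Theorem 5.7] recently improved the inversion step of his structure. With a factor-$U$ saving in space, they report a preimage set of size $m$ using $\tilde O(U^3+U^2m)$ evaluations. The third row below is the best exponent I can obtain by using this rate in McCauley's tree.

| Near-linear space | Query exponent | As $c\to\infty$ |
|---|---|---|
| [ALRW17] | $1-\theta^2$ | $2/c^2$ |
| [M24], main theorem | $(1-\theta^2)/(1+\theta^2/4)$ | $8/(5c^2)$ |
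| [M24] with faster reporting (Theorem 2) | $2-\sqrt{1+3\theta^2}$ | $3/(2c^2)$ |
| **Theorem 1** | $\frac4{3c^2}+O(c^{-7/3})$ | $\mathbf{4/(3c^2)}$ |

### New results

**Theorem 1.** There is an absolute constant $c_0$ such that, for every $\varepsilon\in(0,1)$ and $c\ge c_0\varepsilon^{-3}$, Euclidean $c$-ANN has a data structure with space $n^{1+o(1)}$, preprocessing time $n^{O(1/\varepsilon)}$, and query time

$$n^{(4/3+\varepsilon)/c^2+o(1)}.$$

Theorem 1 improves on the third row once $c$ exceeds a large absolute constant, which I have not optimized. Its preprocessing time is polynomial but larger than McCauley's $n^{1.013+o(1)}$.

I also prove the third row, which improves McCauley's exponent for every $c>1$. For example, it lowers $0.384$ to $0.361$ at $c=2$. It can also be derived from [M24] and [DGYZ26], and I include it as the benchmark for Theorem 1.

**Theorem 2.** For every $c>1$, Euclidean $c$-ANN has a near-linear-space data structure with preprocessing time $n^{1.029+o(1)}$ and expected query time $n^{2-\sqrt{1+3\theta^2}+o(1)}$.

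By the standard reduction used in [ALRW17, M24], both theorems hold for $\ell_1$ with $c$ replaced by $\sqrt c$.

### Outline

Suppose each point lies in $U$ buckets, and we replace the bucket lists by an inversion structure of size $n$. A lookup costs $U^2$ if few pairs of points collide. For arbitrary functions, the best known cost in this range is $U^3$, up to logarithmic factors [FN00, NS26]. The minimum of $\rho_q+k\rho_u$ subject to (1) is asymptotic to $\frac{2k}{k+1}c^{-2}$, and the last three rows of the table correspond to $k=4,3,2$.

There are two obstacles to reaching $k=2$.

First, the data-dependent tree of [AR15, ALRW17] is too large to store. Section 4 replaces it with data-independent filters, after splitting $P$ into logarithmically many classes.

Second, data points that are close to each other still collide. Section 5 merges very dense clusters. It then shows that if a remaining point has many collisions, a sparse sample of its neighbors can serve its queries. Both operations serve only the queries in a halfspace. The other queries are handled by a perceptron-like step that moves the point closer to all of them.

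Throughout, $O(\cdot)$ hides absolute constants, and $o(1)$ refers to $n\to\infty$ with all other parameters fixed. "Whp" means with probability $1-o(1)$. We discard any component that exceeds its space bound, abort any search that exceeds its time bound, and verify every answer. By repetition, success probability $n^{-o(1)}$ is then enough.

## 2. Function inversion

The following is a variant of the collision-sensitive bound of [FN00]. The proof uses Oechslin's rainbow chains [O03].

**Lemma 3.** Let $F$ be a function on $[N]$ with polylogarithmic-length values, computable in time $n^{o(1)}$. Put $m_y=|F^{-1}(y)|$. Suppose $1\le B,J\le n$ and

$$\sum_y m_y\min(m_y,B)\le nJ .$$

Put $\Lambda=\max(J,J^2/B^2)$. In time $n^{1+o(1)}\Lambda$ we can build a near-linear structure that finds a preimage of any given value in the image, in time $n^{o(1)}\Lambda^2$ and with probability at least $1-n^{-10}$.

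*Proof.* The hypothesis gives $N\le n\Lambda$ and $\sum_y m_y\min(m_y,\sqrt\Lambda)\le n\Lambda$. So at most $n$ values have $m_y>\sqrt\Lambda$. Store these values in a dictionary, each with a preimage.

Let $T=\lceil\Lambda\rceil$, and pad the domain to a power of two $N'\in[8nT,16nT]$. Modify $F$ by giving a private value to each padding element and to each preimage of a stored value. The resulting function $F'$ has collision probability at most $(n\Lambda+N')/N'^2\le 2/N'$.

Choose independent hash functions $\chi_1,\dots,\chi_T$ into $[N']$, each pairwise independent. From each of $n$ distinct starting values $y_0$, run the chain

$$i_t=\chi_t(y_{t-1}),\qquad y_t=F'(i_t)\qquad(1\le t\le T).$$

For each endpoint $y_T$, store one start that leads to it. To invert $y$, try each $t$: set $y_t=y$, run to the end, look up the start, and rerun that chain. This takes $O(T^2)$ evaluations.

Fix $i$ such that $F(i)$ is not stored. Let $E_{a,t}$ be the event that chain $a$ has $i_t=i$ and shares its endpoint with no other chain. The first condition has probability $1/N'$, whatever $\chi_1,\dots,\chi_{t-1}$ are. Given it, another fixed chain first merges with chain $a$ at step $t$ with probability at most $T/N'$, and at any other given step with probability at most $2/N'$. Hence

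$$\Pr[E_{a,t}]\ge\frac{1-3nT/N'}{N'}\ge\frac{5}{8N'}.$$

Events with the same $t$ are disjoint. Two events with different $t$ have joint probability at most $N'^{-2}$. So the number $X$ of events that occur has $\mathbb EX=\Omega(1)$ and $\mathbb EX^2=O(1)$. Thus $X>0$ with constant probability, in which case the search finds $i$. Repeat $O(\log n)$ times. ∎

### Proof of Theorem 2

Fix $\rho_u>0$ and $\rho_q$ satisfying (1). McCauley [M24, §§4.2–4.3] constructs a random tree of expected size $n^{1+o(1)}$ whose leaves implicitly contain subsets of $P$. For some $U=n^{\rho_u/(1+\rho_u)+o(1)}$, it has the following properties.

- It is built in time $n^{1+o(1)}U$.
- Whp the leaves containing each point are indexed by at most $U$ *routes*. The leaf for a given point and route is computable in time $n^{o(1)}$.
- A query finds its leaves in expected time $n^{\rho_q/(1+\rho_u)+o(1)}$. These leaves contain a given near neighbor with probability at least $0.9$. In expectation they contain a total of at most $n^{(\rho_q+\rho_u)/(1+\rho_u)+o(1)}$ points farther than $c$ from the query.

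A route is a sequence of child indices. We require its unused entries to equal $1$, so that each point–leaf incidence has exactly one route.

Store the size $m_v$ of each leaf $v$. Using a pairwise independent hash, give each incidence at $v$ one of $2^{\lceil\log_2 2m_v\rceil}$ colors. Define a single function $F(\text{point},\text{route})=(\text{leaf},\text{color})$, giving private values to invalid routes.

The expected sum of squared fiber sizes is at most $\frac32nU$, and a given incidence is alone in its fiber with probability at least $\frac12$. So with probability at least $\frac14$, it is alone and Lemma 3 applies with $J=B=6U$. Using $O(\log n)$ independent copies and trying all colors, we can list any leaf $v$ in time $m_vU^2n^{o(1)}$.

Also store $O(\log n)$ random points of each leaf, and test these first. Except with polynomially small probability, we then list only leaves in which most points are far from the query. The query exponent is therefore $(\rho_q+3\rho_u)/(1+\rho_u)$.

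With equality in (1), this is the Rayleigh quotient at $(1,\sqrt{\rho_u})$ of

$$\begin{pmatrix}1-\theta^2&-\theta\sqrt{1-\theta^2}\\-\theta\sqrt{1-\theta^2}&3+\theta^2\end{pmatrix}.$$

The least eigenvalue is $\beta=2-y$, where $y=\sqrt{1+3\theta^2}$. It is attained at the admissible value $\sqrt{\rho_u}=(1-\theta^2-\beta)/(\theta\sqrt{1-\theta^2})$. There $\rho_u/(1+\rho_u)=(2-y)(y-1)/(6y)<0.029$. ∎

The rest of the paper proves Theorem 1.

## 3. Gaussian filters

### Reduction to small diameter

Let $\Delta=\ln\ln n$. Following [DIIM04], hash points by $\lceil9\ln n\rceil$ independent functions $\lfloor(\langle g,x\rangle+b)/\Delta\rfloor$, where $g\sim N(0,I)$ and $b$ is uniform in $[0,\Delta]$.

One function separates a pair at distance at most $1$ with probability at most $1/\Delta$. It fails to separate a pair at distance at least $\Delta$ with probability at most $0.7$. So with probability $n^{-o(1)}$, the query shares a bucket with its near neighbor and every bucket of $P$ has diameter at most $\Delta$.

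We scan buckets of at most $n^{1/c^2}$ points, and treat each larger bucket as a separate instance. We may therefore assume that the data and the query have norm $O(\Delta)$.

### Notation and standard facts

Let $\sigma=n^\kappa$ for a constant $0<\kappa\le1$, and define

$$\gamma_\sigma=N\!\left(0,\frac{I}{2\ln\sigma}\right),\qquad G(g,v)=2\langle g,v\rangle-|v|^2 .$$

The translate of $\gamma_\sigma$ by $v$ has density $\sigma^{G(\cdot,v)}$ with respect to $\gamma_\sigma$. We use three facts.

**Tails.** For a unit vector $u$ and bounded $t\ge0$,
$$\sigma^{-t^2-o(1)}\le\gamma_\sigma\{g:\langle g,u\rangle\ge t\}\le\sigma^{-t^2}.$$

**Concentration.** If $\phi$ is $L$-Lipschitz and $g\sim N(0,sI)$, then $\mathbb Ee^{t(\phi-\mathbb E\phi)}\le e^{t^2L^2s/2}$. Hence $\Pr[|\phi-\mathbb E\phi|\ge t]\le2e^{-t^2/(2L^2s)}$.

**The I-MMSE identity** [GSV05]. Let $Y$ be a random index in a finite set, let $v_Y$ be a vector determined by it, and let $g\sim\gamma_\sigma$ be independent of $Y$. Given the observation $\sqrt u\,v_Y+g$, let $H(u)$ be the conditional entropy of $Y$ in base $\sigma$. Let $\operatorname{mmse}(u)$ be the expected conditional variance of $v_Y$, where $\operatorname{Var}v=\mathbb E|v-\mathbb Ev|^2$. Then $H'(u)=-\operatorname{mmse}(u)$, and $\operatorname{mmse}$ is nonincreasing.

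### The filters

We use a product construction, as in [BDGL16]. The proof of part (c) below uses the Poisson functional representation of Li and El Gamal [LE18].

**Lemma 4.** There is a random finite family of *filters*, whp described in $n^{o(1)}$ words. Each filter $f$ has a polylogarithmic-length name, a center $z_f$, and a score function $s_f$ satisfying

$$s_f(y)-s_f(x)=G(z_f-x,\;y-x).\tag{2}$$

For $|x|=O(\Delta)$ and bounded $a\ge0$, the following hold.

**(a)** There is a set $\mathcal F(x,a)$ that contains every filter with $s_f(x)\ge-a$, and only filters with $s_f(x)\ge-a-o(1)$. Its size and its $i$-th element are computable in time $n^{o(1)}$.

**(b)** For measurable $\varphi\ge0$, we have $\mathbb E\sum_f\sigma^{s_f(x)}\varphi(z_f-x)=n^{o(1)}\,\mathbb E_{\gamma_\sigma}\varphi$. In particular,
$$\mathbb E\sum_{f\in\mathcal F(x,a)}\varphi(z_f-x)\le\sigma^{a+o(1)}\,\mathbb E_{\gamma_\sigma}\varphi .$$

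**(c)** Let $A$ be a fixed set with $\gamma_\sigma(A)\ge\sigma^{-a}$. Whp some filter has $s_f(x)\ge-a-o(1)$ and $\operatorname{dist}(z_f-x,A)=o(1)$.

*Proof.* Put $K=\lceil\sqrt{\ln n}\rceil$, $M=\exp(\ln^{2/3}n)$ and $\mu=N(0,I/(2K\ln\sigma))$. Take $K$ independent Poisson processes of atoms $(z,h)\in\mathbb R^d\times(0,\infty)$, each with intensity $\mu\otimes dh$. Keep the atoms with $1/M\le h\le M$. Whp there are $n^{o(1)}$ of them, all with $|z|\le n^{o(1)}$.

A filter is a choice of one kept atom $(z_j,h_j)$ from each process. Set

$$z_f=\sum_jz_j,\qquad s_f(x)=G(z_f,x)-\sum_j\log_\sigma h_j .$$

Identity (2) follows by expansion.

(a) The score is the sum of the $K$ terms $2\langle z_j,x\rangle-|x|^2/K-\log_\sigma h_j$. Round each term up to a multiple of $K^{-2}$, and let $\mathcal F(x,a)$ consist of the filters whose rounded sum is at least $-a$. There are $n^{o(1)}$ possible partial sums. Dynamic programming therefore counts these filters and finds the $i$-th in lexicographic order.

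(b) Integrating against the intensities gives exactly $(2\ln M)^K\,\mathbb E_{\gamma_\sigma}\varphi$, and $(2\ln M)^K=n^{o(1)}$.

(c) Consider the following probability density with respect to $\gamma_\sigma$:

$$\psi(z)=Z^{-1}\sigma^{G(z,x)-\Delta\operatorname{dist}(z-x,A)} .$$

Its normalizer satisfies $Z\ge\gamma_\sigma(A)\ge\sigma^{-a}$. Let $\psi_j(u)=\mathbb E\,\psi(u+z'_{j+1}+\dots+z'_K)$, for independent $z'_i\sim\mu$.

We select one atom from each untruncated process in turn. Suppose the vectors selected so far sum to $u$. Then $r_j(z)=\psi_j(u+z)/\psi_{j-1}(u)$ is a probability density with respect to $\mu$. From process $j$, select the atom that minimizes $h/r_j(z)$. By the Poisson mapping theorem, $z_j$ has law $r_j\mu$, and $E_j=h_j/r_j(z_j)$ is exponential with mean $1$.

Consequently $z_f$ has law $\psi\gamma_\sigma$, and $\prod_jh_j=\psi(z_f)\prod_jE_j$. Whp every $E_j\le\ln n$, and then

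$$s_f(x)\ge\log_\sigma Z-K\log_\sigma\ln n\ge-a-o(1).$$

Moreover, $\Pr[\operatorname{dist}(z_f-x,A)>\Delta^{-1/2}]\le\sigma^{a-\sqrt\Delta}=o(1)$.

It remains to check that the selected atoms were kept. Whp no atom has $h<1/M$. The function $\ln r_j$ is $O(\Delta\ln\sigma)$-Lipschitz, and $\mathbb E_\mu\ln r_j\le0$ by Jensen's inequality. By concentration,

$$\mathbb E\,r_j(z_j)=\mathbb E_\mu r_j^2\le\exp(O(\Delta^2\ln\sigma/K))=M^{o(1)}.$$

So whp $h_j\le\sqrt M\ln n\le M$ for every $j$. ∎

## 4. Removing collisions between distant points

Let $\eta$ be a sufficiently small absolute multiple of $\varepsilon$, and let $c$ be at least a sufficiently large absolute multiple of $\eta^{-3}$. Set

$$C=\frac{c}{(1+\eta)^3},\qquad\sigma_0=n^{2/C^2},\qquad\sigma=\sigma_0^{(1+\eta)^2},\qquad\gamma=\gamma_\sigma .$$

Our target query time is $\sigma^{2/3+O(\eta)}=n^{(4/3+O(\eta))/c^2}$.

For $P'\subseteq P$, a *site* is any point within distance $3$ of $P'$. Its *witness* is a nearest point of $P'$. Call $P'$ *isolated* if, for every site $u$ and every multiset $S$ of at most $n$ sites,

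$$\gamma\{g:\ G(g,y-u)\ge-10\text{ for some }y\in S\text{ with }|y-u|\ge C+6\}\le\sigma^{-10}.\tag{3}$$

For now we assume that Gaussian expectations can be computed exactly during preprocessing. Section 6 removes this assumption.

**Proposition 5.** We can partition $P$ into $O(\eta^{-1}\log n)$ classes so that each class $P'$ satisfies one of the following.

1. $P'$ is isolated.
2. There is a near-linear structure that answers each query within distance $1$ of $P'$ in time $\sigma^{2\eta}$, with constant probability.

*Proof.* Let $P_0$ be the set of points not yet assigned to a class. For $x\in P_0$, put

$$L_x^{r}(g)=\sum_{y\in P_0,\ |y-x|\le r}\sigma_0^{G(g,y-x)}\ \ge 1.$$

For $r\le3C$, the function $\log_nL^r_x$ is $(12/C)$-Lipschitz. So for $g\sim\gamma_{\sigma_0}$,

$$\Pr\big[\,|\log_nL_x^r-\mathbb E\log_nL_x^r|\ge t\,\big]\le2n^{-t^2/72}.\tag{4}$$

By the tail bound and a union bound, with probability at least $1-1/n$ we also have

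$$\langle g,y-x\rangle\le0.4|y-x|^2\quad\text{for all }y\in P_0\text{ with }|y-x|>3C.\tag{5}$$

Let $\mu_x=\mathbb E\log_nL_x^{3C}$ and $\mu'_x=\mathbb E\log_nL_x^{(1+\eta)C}$. Call $x$ *ready* if $\mu_x\le\mu'_x+1/C$.

**Many points are ready.** Let $X$ be uniform in $P_0$. Observe $X+g$, and draw $X'$ independently from the posterior. By I-MMSE,

$$\mathbb E|X-X'|^2=2\operatorname{mmse}(1)\le2\log_{\sigma_0}n=C^2.$$

Thus $|X-X'|\le(1+\eta)C$ with probability at least $\eta$. Given $X=x$, this event has probability $\mathbb E[L_x^{(1+\eta)C}/L_x^\infty]$. By (4), this is $o(1)$ unless $x$ is ready. So at least an $\eta/2$ fraction of $P_0$ is ready.

Make one class from the ready points with $\mu_x\le\eta$, and another from the other ready points. Remove both classes and repeat. This ends after $O(\eta^{-1}\log n)$ rounds.

**The first class is isolated.** Let $u$ be a site with witness $x$. With probability $1-n^{-\Omega(\eta^2)}$, a vector $g_0\sim\gamma_{\sigma_0}$ satisfies both (5) and $\log_nL_x^{3C}(g_0)\le1.5\eta$. Then every $v=y-x$ with $y\in P_0$ and $|v|\ge C$ has $G(g_0,v)\le0.75\eta|v|^2$. The vector $g=g_0/(1+\eta)$ has law $\gamma$, and for all these $v$ it satisfies

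$$G(g,v)\le-\eta|v|^2/5.$$

Now take $y'\in S$ with witness $y$ and $|y'-u|\ge C+6$. Write $y'-u=v+\zeta$, where $v=y-x$. Then $|\zeta|\le6$ and $|v|\ge C$. Except with probability $\sigma^{-C^2}\le n^{-2}$, we have $\langle g,\zeta\rangle\le6C$, and hence

$$G(g,v+\zeta)\le-\eta|v|^2/5+12C+12|v|<-10.$$

The total failure probability is at most $n^{-\Omega(\eta^2)}+1/n\le\sigma^{-10}$. This proves (3).

**The second class has a fast structure.** Use filters with parameter $\sigma_0$. Define the *mass* of $f$ to be $\sum_{y\in P_0}\sigma_0^{s_f(y)}$. By Lemma 4(b), whp at most $n^{1-\eta/2+o(1)}$ filters have mass at least $n^{\eta/2}$. Each of them lies in some $\mathcal F(y,C^2/2)$, so we can list them in polynomial time.

For each such filter, sample $m=\lceil n^{52/C}\rceil$ points of $P_0$ with probabilities proportional to $\sigma_0^{s_f(y)}$. On this sample, build a $(1+\eta)$-ANN structure with radius $(1+\eta)^2C$, using (1) with $\rho_q=0$. It has query time $n^{o(1)}$ and size $m^{O(1/\eta^2)}\le n^{\eta/4}$, so the total space is near-linear. A query searches the structures stored at the filters in $\mathcal F(q,\eta)$.

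Suppose $|q-x|\le1$, where $x$ is in the second class. Let $A$ be the set of $g$ that satisfy (5) and

$$\langle g,q-x\rangle\le1,\qquad\log_nL_x^{(1+\eta)C}(g)\ge\mu_x-\frac2C,\qquad\log_nL_x^{3C}(g)\le\mu_x+\frac1C.$$

Then $\gamma_{\sigma_0}(A)=1-o(1)$. By Lemma 4(c) at $q$, whp some filter $f$ has $s_f(q)\ge-o(1)$ and $\operatorname{dist}(z_f-q,A)=o(1)$. By (2), $s_f(x)\ge-4$.

The vector $g'=z_f-x$ is within distance $2$ of $A$. By (5), each $v=y-x$ with $|v|>3C$ has $G(g',v)\le-0.2|v|^2+4|v|\le-C^2$. These points therefore contribute at most $1/n$ to $L^\infty_x(g')$. The Lipschitz bound now gives

$$L_x^{(1+\eta)C}(g')\ge n^{\mu_x-26/C},\qquad L_x^\infty(g')\le2n^{\mu_x+25/C}.$$

So the mass of $f$ is at least $\sigma_0^{-4}n^{\eta-26/C}\ge n^{\eta/2}$. Whp its sample contains a point within $(1+\eta)C$ of $x$, and hence within $(1+\eta)^2C$ of $q$. With constant probability, the structure at $f$ then returns a point within $(1+\eta)^3C=c$ of $q$. ∎

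## 5. Searching an isolated class

**Proposition 6.** Every isolated class $P'$ has a near-linear structure that whp answers each query within distance $1$ of $P'$ in time $\sigma^{2/3+O(\eta)}$.

For the analysis, fix such a query $q$. The construction does not depend on it.

### 5.1 Tables

A *table* $(S,a,b)$ is specified by a multiset $S$ of at most $n$ sites and thresholds $a,b\in[0,1]$. It uses a fresh filter family with parameter $\sigma$. It stores the sites, their witnesses, and the structure of Lemma 3 for the function

$$F(y,i)=\text{the }i\text{-th filter of }\mathcal F(y,a),\qquad y\in S.$$

Prefix sums identify the domain of $F$ with an interval. A query inverts $F$ at every filter in $\mathcal F(q,b)$ and tests the witness of each site it finds. The table *catches* $q$ if some filter has $s_f(q)\ge-b$ and $s_f(y)\ge-a$ for some $y\in S$.

For an integer cap $B\ge1$ and a site $x\in S$, define

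$$\operatorname{rk}_S(x,g)=|\{y\in S:G(g,y-x)\ge0\}|,\qquad W_S(x)=\mathbb E_{g\sim\gamma}\min(\operatorname{rk}_S(x,g),B).$$

By (2), $\operatorname{rk}_S(x,g)$ counts the sites that score at least as high as $x$ in a filter centered at $x+g$. Note that $W_S(x)$ can only decrease when $S$ shrinks.

**Lemma 7.** Suppose that $1\le\sigma^\lambda\le B^2\le n$ and

$$\sigma^a\sum_{y\in S}W_S(y)\le n\sigma^{\lambda+O(\eta)},$$

where $\lambda\le1$. Whp the table has near-linear size, has query time $\sigma^{b+2\lambda+O(\eta)}$, and answers $q$ if it catches $q$.

*Proof.* Let $m_f=|F^{-1}(f)|$. Sort the sites of this fiber by decreasing score. The $j$-th site $y$ has $\operatorname{rk}_S(y,z_f-y)\ge j$. Therefore

$$m_f\min(m_f,B)\le2\sum_{y:\,f\in\mathcal F(y,a)}\min(\operatorname{rk}_S(y,z_f-y),B).$$

By Lemma 4(b) and Markov's inequality, Lemma 3 applies whp with $J=\sigma^{\lambda+O(\eta)}$. Since $\sigma^\lambda\le B^2$, we get $\Lambda\le\sigma^{\lambda+O(\eta)}$. Whp we also have $|\mathcal F(q,b)|\le\sigma^{b+\eta}$. This proves the space and time bounds.

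The query is itself a site. By Lemma 4(b), whp no filter has $s_f(q)\ge1$, and no filter with $s_f(q)\ge-1$ has $z_f-q$ in the exceptional set of (3) for $u=q$. In a catching filter, every site of $S$ at distance at least $C+6$ from $q$ then has score below $-9$. So the site found by inversion is within $C+6$ of $q$, and its witness is within $C+9\le c$ of $q$. ∎

**Lemma 8.** Let $x\in S$, $e=q-x$, $|e|\le2$ and $\tau\in[0,1]$. If $a\ge\tau^2|e|^2+\eta$ and $b\ge(1-\tau)^2|e|^2+\eta$, then whp the table $(S,a,b)$ catches $q$.

*Proof.* Apply Lemma 4(c) at $x+\tau e$ with $A=\{g:|\langle g,e\rangle|\le\eta/4\}$, which has measure $1-o(1)$. Then use (2) to bound the scores of $x$ and $q$. ∎

### 5.2 The construction

A *task* is a triple $(S,\nu,R)$, where $S$ is a multiset of sites and

$$|S|\le n\sigma^{-\nu},\qquad0\le\nu\le\tfrac16+2\eta,\qquad0\le R\le1+3\nu.\tag{6}$$

It is *responsible* for $q$ if $|q-x|^2\le R$ for some $x\in S$. We start with the task $(P',0,1)$. For a given task, put

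$$\bar R=1+3\nu,\qquad\ell=\frac{\bar R}9-\nu=\frac19-\frac{2\nu}3 .$$

Then $-\frac43\eta\le\ell\le\frac19$, and

$$\tfrac49\bar R+2\ell=\tfrac23.\tag{7}$$

We process a task as follows, and then process its children recursively.

**Step 0.** Build the table $(S,\eta,\frac23+\eta)$. If $\ell\le\eta$, also build $(S,\frac19\bar R+\eta,\frac49\bar R+\eta)$ and stop.

**Step 1 (merge).** A *candidate center* is an average of $\lceil1/\eta\rceil$ sites of $S$, with repetition allowed. Let $\delta$ range over the multiples of $\eta$ in $[0,\frac92\ell+2\eta]$.

Suppose some candidate $o$ has at least $\sigma^{\delta/3+\eta}$ remaining sites $x$ with $|x-o|^2\le\delta$. Remove these sites, set $\xi_x=o-x$ for each of them, and add $o$ to a multiset $O_\delta$. Repeat while this is possible. For each $\delta$, create the child task

$$(O_\delta,\ \nu+\delta/3+\eta,\ R+\delta+2\eta).$$

**Step 2 (peel).** Use the cap $B=\lceil\sigma^{\ell/2}\rceil$. Let $w$ run through the multiples of $\eta$ from $\eta\lceil1/\eta\rceil$ down to $3\eta$. Let $S_w$ be the sites remaining at the start of round $w$. In this round, remove every $x$ with $W_{S_w}(x)>\sigma^w$, and give it the vector $\xi_x$ defined in (11) below. By the previous round (or because $B\le\sigma$, in the first round),

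$$W_{S_w}(y)\le\sigma^{w+\eta}\qquad\text{for all }y\in S_w.\tag{8}$$

Call $D$ a *scale* if $0<D\le C+7$ and $D^2\in\{2\eta,3\eta,\dots\}$. For each $w$ and each scale $D$, put $k=\min(\ell,D^2/6)$. Form $S_{w,D}$ by keeping each site of $S_w$ independently with probability $p=\min(1,\sigma^{-w-k/2+4\eta})$. Build the table

$$\Big(S_{w,D},\ \ \tfrac19\bar R-\tfrac13k+33\eta,\ \ \tfrac49\bar R+\tfrac53k+11\eta\Big).\tag{9}$$

Let $S_*$ be the sites that survive all rounds. Build the table $(S_*,\frac19\bar R+\eta,\frac49\bar R+\eta)$.

**Step 3 (shift).** Create the child task

$$\Big(\{x-(\eta/c^2)\xi_x:\ x\text{ was removed in Step 1 or 2}\},\ \ \nu,\ \ R-\eta^2/c^2\Big).$$

In every child, discard the points that are not sites. Discard any child with $R<0$. A query searches all tables of all tasks.

### 5.3 Space and query time

Every child satisfies (6). For the merged children, the upper bound on $\nu$ follows from $\nu+\frac32\ell=\frac16$.

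The quantity $R-3\nu$ starts at $1$, stays above $-1$, and drops by at least $\eta^2/c^2$ from a task to each child. So the total number of tasks and tables is bounded in terms of $c$ and $\eta$ alone.

We apply Lemma 7 to each table.

- For the tables of Step 0, take $B=1$ and $\lambda=0$. In both cases $b\le\frac23+O(\eta)$, using (7) for the second.
- For the table on $S_*$, we have $W_{S_*}\le\sigma^{3\eta}$. Take $\lambda=\ell$. By (7), $b+2\lambda=\frac23+\eta$.
- For table (9), whp $|S_{w,D}|\le pn\sigma^{-\nu+\eta}$. By (8),
$$\sigma^a\sum_yW_{S_{w,D}}(y)\le n\sigma^{\ell-5k/6+39\eta}.$$
Take $\lambda=\ell-\frac56k\in[0,\ell]$. By (7), $b+2\lambda=\frac23+11\eta$.

The total space is therefore near-linear, and the total query time is $\sigma^{2/3+O(\eta)}$. The $O(\eta)$ terms do not accumulate over the recursion, because (6) holds exactly.

It remains to show that some table catches $q$.

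### 5.4 The neighbors of a peeled site

**Lemma 9.** After Step 1, every ball of squared radius $\delta\le\frac92\ell$ contains at most $\sigma^{\delta/3+2\eta}$ remaining sites.

*Proof.* Suppose the ball contains $m$ remaining sites. Their variance is at most $\delta\le\frac12$. The average of $\lceil1/\eta\rceil$ independent random ones has expected squared distance at most $\eta/2$ from their mean. So some candidate center has mean squared distance at most $\delta+\eta/2$ from them.

By Markov's inequality, at least $\eta m/2$ of the sites are within squared distance $\delta+\eta$ of that center. Round $\delta+\eta$ up to a multiple of $\eta$. Since Step 1 has ended, $\eta m/2<\sigma^{(\delta+2\eta)/3+\eta}$. This gives the claim for large $n$. ∎

The next lemma is the main step. It turns many collisions at $x$ into many regions, of limited overlap, on each of which some neighbor outscores $x$ by a definite margin.

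**Lemma 10.** Suppose $x$ is removed in round $w$ of Step 2. There are a scale $D$, a multiset $Y\subseteq S_w$ within distance $D$ of $x$, and sets $A_y\subseteq\mathbb R^d$ for $y\in Y$, such that the following hold with $k=\min(\ell,D^2/6)$.

1. $G(g,y-x)\ge2k-2\eta$ for all $g\in A_y$, and $\gamma(A_y)\le\sigma^{-5k/3}$.
2. Every $g$ lies in at most $\sigma^{w+k/2+3\eta}$ of the sets $A_y$.
3. $\sum_{y\in Y}\gamma(A_y)\ge\sigma^{w-7k/6-2\eta}$.

*Proof.* **Choosing a shell.** We have $W_{S_w}(x)>\sigma^w\ge\sigma^{3\eta}$, and $\min(\cdot,B)$ is subadditive. By (3), the sites at distance at least $C+6$ from $x$ contribute at most $1$ to $W_{S_w}(x)$. By Lemma 9, the sites at squared distance at most $\eta$ contribute at most $\sigma^{7\eta/3}$. There are only constantly many scales, so some shell

$$Y=\{y\in S_w:\ D^2-\eta<|y-x|^2\le D^2\}$$

contributes at least $\sigma^{w-o(1)}$.

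Write $v_y=y-x$ and $\hat v_y=v_y/|v_y|$. For a vector $g$, order $Y$ by decreasing $\langle g,\hat v_y\rangle$, breaking ties in a fixed order. For $y\in\Gamma\subseteq Y$, let $T_y(\Gamma,m)$ be the set of $g$ for which $y$ has position at most $m$ within $\Gamma$.

Adding a positive multiple of $\hat v_y$ to $g$ cannot worsen the position of $y$. Consequently,

$$\Pr[\,g\in T_y(\Gamma,m)\mid\langle g,\hat v_y\rangle=u\,]\quad\text{is nondecreasing in }u.\tag{10}$$

Let $t_0=\frac12\sqrt{D^2-\eta}$. If $G(g,v_y)\ge0$, then $\langle g,\hat v_y\rangle\ge t_0$. So the contribution of the shell is at most $\sum_y\gamma\big(T_y(Y,B)\cap\{\langle g,\hat v_y\rangle\ge t_0\}\big)$. The tail bound then gives

$$\sum_{y\in Y}\Pr[\,g\in T_y(Y,B)\mid\langle g,\hat v_y\rangle\ge t_0\,]\ \ge\ \sigma^{w+D^2/4-\eta}.\tag{$*$}$$

Put $t=D/2+k/D$. Since $k\le D^2/6$,

$$t\le D,\qquad\tfrac52k\le t^2\le\tfrac14D^2+\tfrac76k.$$

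Each $A_y$ will be a subset of the halfspace $\{\langle g,\hat v_y\rangle\ge t\}$. This halfspace has measure at most $\sigma^{-t^2}$. Since $|v_y|\ge D-\eta/D$, on it we have

$$G(g,v_y)\ge2t(D-\eta/D)-D^2\ge2k-2\eta.$$

This gives property 1. For the other two properties, we distinguish two cases.

**Case 1: $D^2\ge6\ell$.** Here $k=\ell$. Let $A_y=T_y(Y,B)\cap\{\langle g,\hat v_y\rangle\ge t\}$. Each $g$ lies in at most $B\le2\sigma^{k/2}$ of these sets, which gives property 2. By (10), inequality $(*)$ remains true with $t$ in place of $t_0$. Multiplying it by $\sigma^{-t^2-o(1)}$ gives property 3.

**Case 2: $D^2<6\ell$.** Here $k=D^2/6$ and $t=2D/3$. By $(*)$, $|Y|\ge\sigma^{w+D^2/4-\eta}$. Choose $\lfloor\sigma^{w-\eta}\rfloor$ disjoint groups in $Y$, each of size $\lfloor\sigma^{D^2/4}\rfloor$, and discard the rest of $Y$.

Fix a group $\Gamma$. Since $|\Gamma|\le\sigma^{3\ell/2}$, the bound of Lemma 9 holds within $\Gamma$ for balls of *every* radius. So for any point $o$, the $j$-th nearest $y\in\Gamma$ satisfies $\sigma^{-|y-o|^2/3}\le\sigma^{2\eta}/j$. Summing over $j$,

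$$\sum_{y\in\Gamma}\sigma^{-|y-o|^2/3}\le\sigma^{2\eta+o(1)}.$$

Take any distribution on $\Gamma$, and let $o$ be its mean. By Gibbs' inequality, its entropy in base $\sigma$ is at most $\frac13\operatorname{Var}(y)+2\eta+o(1)$. Also,

$$|v_y-v_{y'}|^2=|v_y||v_{y'}|\,|\hat v_y-\hat v_{y'}|^2+(|v_y|-|v_{y'}|)^2\le D^2|\hat v_y-\hat v_{y'}|^2+\eta.$$

Hence the entropy is at most $\frac13D^2\operatorname{Var}(\hat v_y)+3\eta$.

Now draw $y$ uniformly from $\Gamma$ and observe $\sqrt u\,\hat v_y+g$. Apply the preceding bound to each posterior distribution. By I-MMSE,

$$H'(u)=-\operatorname{mmse}(u)\le-\frac3{D^2}\big(H(u)-3\eta\big),\qquad H(0)\le\frac{D^2}4.$$

Integrate up to $u=t^2=4D^2/9$. Since $e^{-4/3}<4/15$,

$$H(t^2)\le3\eta+e^{-4/3}\frac{D^2}4\le\frac45\Big(\frac k2+4\eta\Big).$$

The vectors $\hat v_y$ have equal length, so the order defined by the observation $t\hat v_y+g$ is an order of decreasing posterior probability. An element in position $j$ therefore has posterior probability at most $1/j$. So the position $j$ of the true $y$ satisfies $\mathbb E\log_\sigma j\le H(t^2)$. By Markov's inequality, with probability at least $\frac15$,

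$$t\hat v_y+g\in T_y:=T_y(\Gamma,\sigma^{k/2+4\eta}).$$

Let $t'=t+(\ln n)^{-1/4}$. Whp $\langle t\hat v_y+g,\hat v_y\rangle\le t'$. By (10), the average over $y\in\Gamma$ of $\Pr[g\in T_y\mid\langle g,\hat v_y\rangle=t']$ is therefore at least $\frac16$.

Define $A_y=T_y\cap\{\langle g,\hat v_y\rangle\ge t\}$. Using (10) again, together with the tail bound at $t'$,

$$\sum_{y\in\Gamma}\gamma(A_y)\ge|\Gamma|\,\sigma^{-t^2-o(1)}\ge\sigma^{-7k/6-o(1)}.$$

Each $g$ lies in at most $\sigma^{k/2+4\eta}$ sets from this group. Summing both bounds over the groups gives properties 2 and 3. ∎

For a site $x$ removed in Step 2, we now define

$$\xi_x=\frac{\sum_{y\in Y}\gamma(A_y)\,(y-x)}{\sum_{y\in Y}\gamma(A_y)}.\tag{11}$$

Every vector $\xi_x$ assigned in Step 1 or Step 2 has length at most $c$.

**Lemma 11.** Let $x,w,D$ be as in Lemma 10, and put $e=q-x$. If $\frac23\le|e|^2\le\bar R$ and $\langle e,\xi_x\rangle\ge-\eta$, then whp table (9) catches $q$.

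*Proof.* Let $Y_1=\{y\in Y:\langle e,v_y\rangle\ge-2\eta\}$. With weights $\gamma(A_y)$, the numbers $\langle e,v_y\rangle$ have mean at least $-\eta$, and each is at most $2c$. So $Y_1$ carries at least an $\eta/(3c)$ fraction of the total weight, and

$$\sum_{y\in Y_1}\gamma(A_y)\ge\sigma^{w-7k/6-3\eta}.$$

**Sampling.** Let $Y_2=Y_1\cap S_{w,D}$. Let $N(g)$ count the $y\in Y_2$ with $g\in A_y$, and put $X=\int N\,d\gamma$ and $V=\int N^2d\gamma$.

If $p=1$, then $X=\mathbb EX\ge\sigma^{-5k/3}$, because $w\ge3\eta$. Otherwise $\mathbb EX\ge\sigma^{-5k/3+\eta}$, while property 1 gives $\operatorname{Var}X\le\sigma^{-5k/3}\,\mathbb EX$. In both cases, whp $X\ge\frac12\mathbb EX$.

Property 2 gives $\mathbb EV\le(1+\sigma^{7\eta})\,\mathbb EX$, so whp $V\le\sigma^{8\eta}\,\mathbb EX$. Fix a sample that satisfies both bounds. By Cauchy–Schwarz, the union $A^0=\bigcup_{y\in Y_2}A_y$ has

$$\gamma(A^0)\ge X^2/V\ge\sigma^{-5k/3-9\eta}.$$

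**Moving toward the query.** Let $\hat e=e/|e|$. Couple $g\sim\gamma$ with a vector $\tilde g$ whose law is $\gamma$ conditioned on $\langle\tilde g,\hat e\rangle\ge|e|/3$. Do this by matching quantiles in the $\hat e$ coordinate and keeping the orthogonal component fixed.

Then $\tilde g=g+u\hat e$ with $u\ge0$. Except with probability at most $\sigma^{-3}$, we have $\langle g,\hat e\rangle\ge-2$ and $\langle\tilde g,\hat e\rangle\le2$, so $u\le4$. In that case every $y\in Y_1$ satisfies

$$G(\tilde g,v_y)\ge G(g,v_y)-16\eta/|e|\ge G(g,v_y)-20\eta.$$

Define

$$A=\Big\{g:\ \langle g,e\rangle\ge\tfrac13|e|^2\text{ and }G(g,v_y)\ge2k-22\eta\text{ for some }y\in Y_2\Big\}.$$

The coupling and property 1 show that

$$\gamma(A)\ge\sigma^{-|e|^2/9-o(1)}\big(\gamma(A^0)-\sigma^{-3}\big)\ge\sigma^{-\bar R/9-5k/3-10\eta}.$$

The filters are independent of the sample, so we may apply Lemma 4(c) at $x$ to the set $A$. Whp it gives a filter $f$ with $s_f(x)\ge-\frac19\bar R-\frac53k-10\eta-o(1)$ and $\operatorname{dist}(z_f-x,A)=o(1)$. By (2), for some $y\in Y_2$,

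$$s_f(y)\ge s_f(x)+2k-22\eta-o(1)\ge-\tfrac19\bar R+\tfrac13k-33\eta,$$

$$s_f(q)\ge s_f(x)-\tfrac13|e|^2-o(1)\ge-\tfrac49\bar R-\tfrac53k-11\eta.$$

These are the thresholds of table (9). ∎

### 5.5 Proof of Proposition 6

Suppose a task is responsible for $q$ through the site $x$. Put $e=q-x$, so that $|e|^2\le R\le\bar R$. We show that either one of its tables catches $q$ whp, or one of its children is responsible for $q$. Take the first case below that applies.

1. If $|e|^2\le\frac23$, the first table of Step 0 catches $q$, by Lemma 8 with $\tau=0$.
2. If $\ell\le\eta$ or $x\in S_*$, the corresponding table catches $q$, by Lemma 8 with $\tau=\frac13$.
3. Otherwise $x$ was removed and has a vector $\xi_x$. If $\langle e,\xi_x\rangle<-\eta$, then
$$|e+(\eta/c^2)\xi_x|^2\le R-2\eta^2/c^2+\eta^2/c^2=R-\eta^2/c^2.$$
So the shifted child is responsible for $q$.
4. If $x$ was merged into $o\in O_\delta$, then $|q-o|^2=|e-\xi_x|^2\le R+\delta+2\eta$. So that child is responsible for $q$.
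5. Otherwise $x$ was removed in Step 2, and Lemma 11 applies.

In cases 3 and 4, the new point is within distance $2$ of $q$, and hence within distance $3$ of $P'$. So it is a site and was not discarded.

The initial task is responsible for $q$, and the recursion is finite. Hence some table catches $q$ whp, and by Lemma 7 it answers $q$ whp. Section 5.3 gives the space and time bounds. ∎

## 6. Proof of Theorem 1

After the diameter reduction, partition $P$ by Proposition 5, and apply Proposition 6 to each isolated class. A query searches all classes. The space is $n^{1+o(1)}$, and by the choice of $\eta$ the query time is

$$n^{o(1)}\sigma^{2/3+O(\eta)}\le n^{(4/3+\varepsilon)/c^2+o(1)}.$$

Repeating the construction $n^{o(1)}$ times raises the success probability to $0.9$.

It remains to bound the preprocessing time. Step 1 examines $n^{O(1/\eta)}$ candidate centers. The Gaussian expectations we use are $\mu_x$, $\mu'_x$, $W_S(x)$, the contributions of the shells, and $\gamma(A_y)$. Each is the mean of a polynomial-time computable random variable that is either bounded by $n$ or concentrated as in (4). Polynomially many samples, independent of the filters, therefore estimate all of them whp to additive error $n^{-3}$.

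Using these estimates changes the thresholds in Proposition 5 by $o(1)$. It changes the thresholds and total weights in Section 5 by factors $1+o(1)$. The slack in the inequalities above absorbs both changes. In (11) we use the estimated weights. The averaging argument of Lemma 11 applies to those weights, and their sum over $Y_1$ is within $n^{-2}$ of the true sum.

All other steps take polynomial time, so the preprocessing time is $n^{O(1/\varepsilon)}$. ∎

## References

- **[ALRW17]** A. Andoni, T. Laarhoven, I. Razenshteyn, E. Waingarten. Optimal hashing-based time–space trade-offs for approximate near neighbors. SODA 2017.
- **[AR15]** A. Andoni, I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. STOC 2015.
- **[BDGL16]** A. Becker, L. Ducas, N. Gama, T. Laarhoven. New directions in nearest neighbor searching with applications to lattice sieving. SODA 2016.
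- **[DGYZ26]** I. Dinur, A. Golovnev, C. Yan, Y. Zhu. Function inversion reporting. arXiv:2611.13294, 2026.
- **[DIIM04]** M. Datar, N. Immorlica, P. Indyk, V. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. SoCG 2004.
- **[FN00]** A. Fiat, M. Naor. Rigorous time/space trade-offs for inverting functions. SIAM J. Comput. 29(3), 2000.
- **[GSV05]** D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. IEEE Trans. Inf. Theory 51(4), 2005.
- **[H80]** M. Hellman. A cryptanalytic time–memory trade-off. IEEE Trans. Inf. Theory 26(4), 1980.
- **[LE18]** C. T. Li, A. El Gamal. Strong functional representation lemma and applications to coding theorems. IEEE Trans. Inf. Theory 64(11), 2018.
- **[M24]** S. McCauley. Improved space-efficient approximate nearest neighbor search using function inversion. ESA 2024; arXiv:2407.02468.
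- **[NS26]** M. Naor, M. Sieradzki. Prism tables: improving time-memory tradeoffs for function inversion. arXiv:2611.41810, 2026.
- **[O03]** P. Oechslin. Making a faster cryptanalytic time-memory trade-off. CRYPTO 2003.
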